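\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
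\title[Betti numbers and the rank of third derivatives]
{Bounding the Betti numbers of semi-algebraic sets from above and below
by the rank of third derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14P10, 14P25; Secondary 68W30}
\keywords{Betti numbers, Quadratic inequalities, Birch rank, Semi-algebraic sets}

\begin{abstract}
Let $P_1,\ldots,P_s\in\R[X_1,\ldots,X_n]$, $s\le n$, be arbitrary polynomials of
degree at most $d$. Let $\kappa$ be the largest codimension of the singular locus of
a cubic form $D^3P(x)$, where $P$ is a linear combination of the $P_i$ and
$x\in\C^n$. We prove that the maximum, over all quadratic $Q_1,\ldots,Q_s$, of the
sum of the Betti numbers of $\{P_1\le Q_1,\ldots,P_s\le Q_s\}$ lies between
\[
c\,e^{(\kappa+s)/250}\qquad\text{and}\qquad
d^{\kappa}\bigl(150\,n/(\kappa+s)\bigr)^{\kappa+s},
\]
where $c>0$ is an absolute constant. The upper bound extends to sets defined by
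closed formulas, and generalizes the known bounds for quadratic and partly quadratic
systems. The lower bound gives a converse to those results. In a class of polynomials
of bounded degree which is closed under restriction to affine subspaces, either every
member is a polynomial in boundedly many quadratic polynomials, or the Betti numbers
grow exponentially with $n$.

We also give a probabilistic algorithm for the Euler-Poincar\'e characteristic whose
complexity is $(sdn)^{O(\kappa+s)}$ times the length of the input, and an NP-hardness
result for classes with unbounded $\kappa$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $\cP\subset\R[X_1,\ldots,X_n]$ be a finite family. A \emph{$\cP$-closed formula}
is built by conjunctions and disjunctions from the atoms $P=0$, $P\ge0$, $P\le0$,
$P\in\cP$, and the subset of $\R^n$ that it defines is a \emph{$\cP$-closed
semi-algebraic set}. We write $b(S)$ for the sum of the Betti numbers of $S$ over an
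arbitrary fixed field, and $\chi(S)$ for their alternating sum. ``Quadratic'' always
means of degree at most two.

The classical estimates of Oleinik and Petrovsky \cite{OP}, Thom \cite{T} and Milnor
\cite{M} were extended to such sets by Basu.

\begin{theorem}[\cite{B99}]\label{the:B99}
If $\cP$ consists of $s$ polynomials of degree at most $d$, then every $\cP$-closed
set $S\subset\R^n$ satisfies $b(S)\le(O(sd))^n$.
\end{theorem}

Barvinok found that the exponential dependence on $n$ disappears for a few quadratic
inequalities. His estimate was later sharpened in \cite{BK,Ler}.

\begin{theorem}[\cite{Bar97}]\label{the:Bar}
A set $S\subset\R^n$ defined by $s$ quadratic inequalities satisfies
$b(S)\le n^{O(s)}$.
\end{theorem}

Basu, Pasechnik and Roy showed that this persists for \emph{partly quadratic} systems,
in which a few of the variables may have higher degree.

\begin{theorem}[\cite{BPR}]\label{the:BPR}
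Let $\cP$ consist of $s$ polynomials in $X_1,\ldots,X_k$, and of $m$ polynomials in
$X_1,\ldots,X_k,Y_1,\ldots,Y_\ell$ which are quadratic in $Y$, all of degree at most
$d$ in $X$. Then every $\cP$-closed set $S$ satisfies
$b(S)\le\ell^2(O(s+\ell+m)\ell d)^{k+2m}$.
\end{theorem}

An improved bound is due to Basu and Rizzie \cite{BR}. Theorem \ref{the:BPR} also
covers polynomials of the form $G(q_1,\ldots,q_r)$ with a few quadratic $q_i$, since
one can introduce a new variable for each $q_i$. These are the polynomials
\emph{over a quadratic map} of Grigoriev and Pasechnik \cite{GP}. On the other hand,
the one quartic inequality $\sum_iX_i^2(X_i-1)^2\le0$ defines $2^n$ points.

All the polynomial bounds just mentioned are sufficient conditions, and they refer to
the way in which the polynomials are written. They leave open which property of a
system is responsible for small Betti numbers, and whether there are other classes,
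unrelated to quadrics, with the same behaviour. We answer both questions. A single
local invariant bounds the Betti numbers of \emph{every} system from above. Once
quadratic terms may be added freely, as they may in Theorem \ref{the:Bar}, the same
invariant bounds them from below.

\subsection{Bounds on the Betti Numbers}

\begin{notation}
From now on $\cP=\{P_1,\ldots,P_s\}\subset\R[X_1,\ldots,X_n]$, with $s\ge1$,
$\deg P_i\le d$ and $d\ge2$. We put $P_\lambda=\sum_i\lambda_iP_i$, and we denote by
$\trdeg\cP\le\min(s,n)$ the largest number of algebraically independent members of
$\cP$. The $r$-th derivative $D^rP(x)$ is regarded as a symmetric $r$-linear form.
\end{notation}

\begin{definition}
For a polynomial $P$ and $x\in\C^n$ let
\[
\Sigma(P,x)=\{v\in\C^n\mid D^3P(x)(v,v,\cdot)=0\}.
\]
The \emph{cubic rank} of $\cP$ is
\[
\kappa(\cP)=\max_{\lambda\in\C^s,\ x\in\C^n}\codim\Sigma(P_\lambda,x).
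\]
\end{definition}

The codimension of $\Sigma(P,x)$ is the Birch rank \cite{Birch} of the cubic form
$D^3P(x)$. By semicontinuity the maximum is attained at a generic $(\lambda,x)$. The
cubic rank is unchanged by affine changes of coordinates, and by adding quadratic
polynomials to the $P_i$.

\begin{example}\label{exa}
Always $\kappa\le n$, and $\kappa=0$ exactly when all the $P_i$ are quadratic. For the
systems of Theorem \ref{the:BPR} we have $\kappa\le2k$ and $\trdeg\cP\le k+m$. Indeed,
among the vectors whose $X$-part is zero, $\Sigma$ is cut out by $k$ equations.

If all the $P_i$ are polynomials in quadratic $q_1,\ldots,q_r$, then $\kappa\le2r$.
Indeed, $2r$ homogeneous equations on $v$ make every $q_i$ constant on the line
$x+\C v$, and $\nabla P_\lambda$ is affine on such a line.
\end{example}

We measure the topological complexity of $\cP$ by
\[
\beta(\cP)=\max_{Q_1,\ldots,Q_s\ \mathrm{quadratic}}
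b\bigl(\{x\in\R^n\mid P_1(x)\le Q_1(x),\ldots,P_s(x)\le Q_s(x)\}\bigr).
\]
In this language Theorem \ref{the:Bar} concerns the case $P_1=\cdots=P_s=0$. Our main
result determines $\log\beta(\cP)$ for every system, up to a factor $O(\log dn)$ and
an additive constant.

\begin{theorem}\label{the:main}
There is an absolute constant $c>0$ such that for every $\cP$ with $s\le n$, writing
$\kappa=\kappa(\cP)$,
\[
c\,e^{(\kappa+s)/250}\ \le\ \beta(\cP)\ \le\
d^{\kappa}\left(\frac{150\,n}{\kappa+s}\right)^{\kappa+s}.
\]
\end{theorem}

The upper bound is a special case of the next theorem, in which $s$ and the formula
are arbitrary.

\begin{theorem}\label{the:upper}
Suppose that $\kappa(\cP)\le k\le n$ and $\trdeg\cP\le m\le\min(s,n)$. Then every
$\cP$-closed semi-algebraic set $S$ satisfies
\[
b(S)\le(2d)^k\sum_{j=0}^m\binom sj8^j\,\frac{(n+k+j)!}{n!\,k!\,j!}
\le\left(O\Bigl(\frac{dn}{k}\Bigr)\right)^{k}
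\left(O\Bigl(\frac{sn}{m^2}\Bigr)\right)^{m},
\]
where a factor with exponent $0$ is read as $1$.
\end{theorem}

Taking $k=n$ gives Theorem \ref{the:B99}, and taking $k=0$ gives Theorem
\ref{the:Bar}. By Example \ref{exa} we also obtain a bound of the same shape as in
Theorem \ref{the:BPR}. None of these theorems is used in the proof. The reason behind
Theorem \ref{the:upper} is that every polynomial is the envelope of a partly quadratic
one, with exactly $\kappa$ variables of high degree.

\begin{theorem}\label{the:structure}
Let $P\in\R[X_1,\ldots,X_n]$ have degree at most $d$ and cubic rank $k$.
\begin{enumerate}
\item There is $R\in\R[U_1,\ldots,U_k,X_1,\ldots,X_n]$, of degree at most $d$ in $U$
and quadratic in $X$, such that for generic $x\in\C^n$ some $u\in\C^k$ satisfies
\[
\nabla_uR(u,x)=0,\qquad R(u,x)=P(x),\qquad\nabla_xR(u,x)=\nabla P(x).
\]
\item $P$ is a polynomial in at most $2\binom{k+d}{d}$ real quadratic polynomials.
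\end{enumerate}
\end{theorem}

Together, Theorems \ref{the:main} and \ref{the:structure} give a converse to Theorems
\ref{the:Bar} and \ref{the:BPR}. They also show that there is no intermediate rate of
growth.

\begin{corollary}\label{cor:dichotomy}
Let $\cF$ be a class of real polynomials of degree at most $d$, in any numbers of
variables, which is closed under composition with injective affine maps. Then exactly
one of the following holds.
\begin{enumerate}
\item For some $r$, every $P\in\cF$ is a polynomial in $r$ quadratic polynomials. In
this case $\beta(P)=O(n^{2r+1})$ for the members in $n$ variables.
\item For every $n$, some $P\in\cF$ in $n$ variables has $\beta(P)\ge c\,e^{n/250}$.
\end{enumerate}
\end{corollary}

\begin{remark}
The proofs draw on several earlier ideas. The first half of Lemma \ref{lem:lines} is
an affine form of a theorem of Landsberg and Manivel \cite[\S3]{LM} about lines on
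Legendrian varieties. Parametrizing critical points by their Lagrange multipliers goes
back, for quadrics, to \cite{Bar93,GP}. The last step in the proof of Theorem
\ref{the:structure} is the truncation argument of Kumar and Saraf \cite{KS}. The lower
bound uses the Kempf--Ness normalization \cite{KN} and the Kac--Rice method
\cite{AT}. This method is known to give exponentially many critical points for
\emph{random} cubic forms \cite{ABC}. Here the cubic form is arbitrary, and only the
quadratic term is random.

Alternatives between algebraic structure and universality are familiar from the theory
of strength \cite{AH,KZ}, and decompositions into polynomially many polynomials of
lower degree are studied over finite fields in \cite{MW}. We know of no earlier
estimate of Betti numbers, in either direction, in terms of the cubic rank.
\end{remark}

\subsection{Algorithmic Implications}

The \emph{complexity} of an algorithm is the number of arithmetic operations and
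comparisons of real numbers that it performs. Polynomials are given by lists of terms,
and $\mathcal L$ denotes the total number of terms plus the length of the formula.

\begin{theorem}\label{the:algo}
There is a probabilistic algorithm which, given $\cP$, a $\cP$-closed formula defining
a set $S$, and integers $k\ge0$, $m\ge1$ as in Theorem \ref{the:upper}, computes
$\chi(S)$ and decides whether $S$ is empty. Its complexity is
$\mathcal L\,(sdn)^{O(k+m)}$. It chooses $nk+n+s$ real numbers at random, and its
output is correct whenever these are generic.
\end{theorem}

For partly quadratic systems the exponent is $O(k+m)$ for all closed formulas. The
algorithm of \cite{BPR}, which is deterministic, has exponent $O(m(k+m))$ in that
generality.

\subsubsection{Hardness for unbounded cubic rank}
For a class $\cF$ consider the following problem. Given $P\in\cF$, affine maps
$\phi_1,\phi_2$ and a quadratic $Q$, decide whether
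\begin{equation}\label{eqn:problem}
P\circ\phi_1+P\circ\phi_2\le Q
\end{equation}
has a solution in the closed unit ball. The left side has cubic rank at most
$2\kappa(P)$. So Theorem \ref{the:algo} solves the problem with polynomial complexity
if the degree and the cubic rank are bounded on $\cF$. In the opposite case we have the
following.

\begin{proposition}\label{pro:hard}
Let $\cF$ be a class of rational polynomials of bounded degree, in which a member of
cubic rank at least $k$ can be computed in time $k^{O(1)}$. Then problem
\eqref{eqn:problem}, with rational data, is NP-hard under randomized reductions.
\end{proposition}

Section \ref{sec:upper} contains the proofs of Theorems \ref{the:upper} and
\ref{the:structure}. Theorem \ref{the:main} and Corollary \ref{cor:dichotomy} are
proved in Section \ref{sec:lower}, and the algorithmic statements in Section
\ref{sec:algo}.

\section{Proof of Theorems \ref{the:upper} and \ref{the:structure}}\label{sec:upper}

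We first show that at a generic point the values of the $P_i$ and the gradient of
$P_\lambda$ can be read off from their second order Taylor polynomials along a fixed
$k$-dimensional subspace. The Lagrange equations for the distance to a point then
become linear in all but $k+m$ unknowns, and we can count their solutions.

\subsection{Mathematical Preliminaries}
A property holds \emph{generically} if it holds on a non-empty Zariski open set. The
real points of such a set are dense among all real points. We use two forms of
B\'ezout's theorem.

\begin{itemize}
\item[(B1)] \cite{Heintz} The intersection of an irreducible affine variety of degree
$D$ with an affine subspace has at most $D$ irreducible components.
\item[(B2)] \cite{MS} Consider $n_1+n_2+n_3$ equations on
$\C^{n_1}\times\C^{n_2}\times\C^{n_3}$, the $i$-th of multidegree at most
$(d_{i1},d_{i2},d_{i3})$. The number of isolated solutions is at most the coefficient
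of $Z_1^{n_1}Z_2^{n_2}Z_3^{n_3}$ in $\prod_i(d_{i1}Z_1+d_{i2}Z_2+d_{i3}Z_3)$.
\end{itemize}

For a locally closed semi-algebraic set $Y$, let $b_c(Y)$ be the total dimension of its
cohomology with compact supports. It equals $b(Y)$ when $Y$ is compact. If $Y'$ is
closed in $Y$, the long exact sequence gives
\begin{equation}\label{eqn:exact}
b_c(Y)\le b_c(Y')+b_c(Y\setminus Y'),\qquad b_c(Y\setminus Y')\le b_c(Y)+b_c(Y').
\end{equation}

\subsection{Envelopes of Quadrics}

\begin{lemma}\label{lem:lines}
For generic $(\lambda,x)\in\C^s\times\C^n$ and every $v\in\Sigma(P_\lambda,x)$, the map
$\theta\mapsto\nabla P_\lambda(x+\theta v)$ has degree at most $1$, and each function
$\theta\mapsto P_i(x+\theta v)$ has degree at most $2$.
\end{lemma}

\begin{proof}
Consider the algebraic set $\{(\lambda,x,v)\mid v\in\Sigma(P_\lambda,x)\}$. Its points
over a generic $(\lambda,x)$ all lie on irreducible components which dominate
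$\C^s\times\C^n$. The conclusions are closed conditions, so it is enough to prove them
at a generic point of such a component. By generic smoothness, a local holomorphic
section $v=v(\lambda,x)$ passes through this point. We claim that, for all $r\ge3$,
\begin{equation}\label{eqn:induction}
D^rP_\lambda(x)(v,\ldots,v,\cdot)=0\quad\text{identically in }(\lambda,x).
\end{equation}
This holds for $r=3$. Assume it for $r$, and differentiate the identity
$D^rP_\lambda(x)(v,\ldots,v)=0$ with respect to $x$ and to $\lambda_i$. The terms which
contain a derivative of $v$ vanish by \eqref{eqn:induction}. What remains is
\[
D^{r+1}P_\lambda(x)(v,\ldots,v,\cdot)=0,\qquad D^rP_i(x)(v,\ldots,v)=0.
\]
The first identity completes the induction. Both conclusions now follow from Taylor's
formula.
\end{proof}

The second order Taylor polynomial of $P$ at $t$ is
\[
\widehat P(t,x)=P(t)+DP(t)(x-t)+\tfrac12D^2P(t)(x-t,x-t).
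\]
Its derivative with respect to $t$ is $\frac12D^3P(t)(x-t,x-t,\cdot)$. Given an
$n\times k$ matrix $L$, we put
\[
R_i(u,x)=\widehat P_i(Lu,x),\qquad R_\lambda=\sum_i\lambda_iR_i,\qquad
\Delta(u,\lambda)=\det\bigl(I+D^2P_\lambda(Lu)\bigr).
\]
Each $R_i$ has degree at most $d$ in $u$ and is quadratic in $x$.

\begin{proposition}\label{pro:envelope}
Let $\kappa(\cP)\le k\le n$ and let $L$ be generic. For generic $(\lambda,x)$ there is
$u\in\C^k$ such that $\Delta(u,\lambda)\ne0$ and
\begin{equation}\label{eqn:envelope}
R_i(u,x)=P_i(x)\ \ (1\le i\le s),\quad
\nabla_xR_\lambda(u,x)=\nabla P_\lambda(x),\quad\nabla_uR_\lambda(u,x)=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa=\kappa(\cP)$, and identify $\C^\kappa$ with the span of the first $\kappa$
coordinates of $\C^k$. The condition that $Lu\notin\Sigma(P_\lambda,x)$ for all
$u\in\C^\kappa\setminus\{0\}$ is Zariski open in $(L,\lambda,x)$, and it is non-empty
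by the definition of $\kappa$. Fix a generic $L$. Let $\mathcal U$ be a non-empty
Zariski open set of pairs $(\lambda,x)$ on which this condition and Lemma
\ref{lem:lines} hold.

Let $(\lambda,x)\in\mathcal U$. The cone $\Sigma(P_\lambda,x)$ has dimension at least
$n-\kappa$ and meets $L\C^\kappa$ only at $0$. Its projection to $\C^n/L\C^\kappa$ is
therefore finite and surjective. Hence
\[
E(\lambda,x)=\{u\in\C^\kappa\mid Lu-x\in\Sigma(P_\lambda,x)\}
\]
is finite and non-empty. Take $u$ in this set, and put $t=Lu$, $v=t-x$. By Lemma
\ref{lem:lines}, each $P_i$ is quadratic and $\nabla P_\lambda$ is affine on $x+\C v$.
Expanding them at $t$ gives the first two identities of \eqref{eqn:envelope}. It also
gives $D^3P_\lambda(t)(v,v,\cdot)=0$, which implies the third.

For $\theta\ne0$ we have $E(\theta\lambda,x)=E(\lambda,x)$, and
$\Delta(u,\theta\lambda)$ is a polynomial in $\theta$ with constant term $1$. Consider
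the constructible set of those $(\lambda,x)\in\mathcal U$ for which $\Delta(u,\lambda)$
vanishes at some $u\in E(\lambda,x)$. It meets every line $\C\lambda\times\{x\}$ in a
finite set, so it is not dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:structure}]
Part (1) is Proposition \ref{pro:envelope} for $s=1$ and a real $L$.

For (2), write $R=\sum_{|\nu|\le d}U^\nu q_\nu(X)$ with quadratic $q_\nu$. By (1),
$\nabla P$ lies generically in the span of the $\nabla q_\nu$. Move the origin to a
generic real point, so that this span has its largest dimension
$r\le\binom{k+d}d$ there. Choose $q_1,\ldots,q_r$ among the $q_\nu$ whose gradients at
$0$ form a basis, and remove their constant terms. Near $0$ they are part of an
analytic coordinate system, and $dP$ is a combination of $dq_1,\ldots,dq_r$. Hence
$P=G(q_1,\ldots,q_r)$ for a convergent real power series $G$. Write $q_i=l_i+h_i$ with
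$l_i$ a linear form and $h_i$ a quadratic form. Every homogeneous component of
$G(l_1+h_1,\ldots,l_r+h_r)$ is a polynomial in the $l_i$ and the $h_i$, and $P$ is the
sum of finitely many of these components.
\end{proof}

\subsection{Generic Level Sets}
Let $J\subset\{1,\ldots,s\}$ have $j$ elements. In this subsection $\lambda\in\C^J$,
and we fix a real $L$ which is generic for all subfamilies of $\cP$. Define
\[
\Psi_J:\C^J\times\C^n\to\C^J\times\C^n,\qquad
\Psi_J(\lambda,x)=\bigl((P_i(x))_{i\in J},\ x+\nabla P_\lambda(x)\bigr).
\]

\begin{proposition}\label{pro:count}
For generic $(a,w)\in\C^J\times\C^n$ the following hold.
\begin{enumerate}
\item $a$ is a regular value of $(P_i)_{i\in J}$, and is not attained if $j>m$.
\item At each point $(\lambda,x)$ of $\Psi_J^{-1}(a,w)$ the derivative $D\Psi_J$ is
invertible, every $\lambda_i$ is non-zero, and the conclusion of Proposition
\ref{pro:envelope} holds for the family $(P_i)_{i\in J}$.
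\item $\Psi_J^{-1}(a,w)$ has at most
$D_j=2^{k+j}d^k\dfrac{(n+k+j)!}{n!\,k!\,j!}$ points.
\end{enumerate}
\end{proposition}

\begin{proof}
The case $j=0$ is trivial. Parts (1) and (2) follow from generic smoothness, and from
the fact that $\Psi_J$ maps a proper algebraic subset into a proper algebraic subset.
By (2), every point of $\Psi_J^{-1}(a,w)$ is the projection of a point of the set $Z$
of solutions $(u,\lambda,x)$ of
\begin{gather}
\Delta(u,\lambda)\ne0,\qquad x+\nabla_xR_\lambda(u,x)=w,\label{eqn:graph}\\
R_i(u,x)=a_i\quad(i\in J),\qquad\nabla_uR_\lambda(u,x)=0.\label{eqn:rest}
\end{gather}

We first show that $(\lambda,x)$ takes only finitely many values on $Z$. Map the
algebraic set $\mathcal M=\{(u,\lambda,x)\mid\nabla_uR_\lambda=0\}$ to $\C^{2(j+n)}$ by
$(\lambda,x,\mathbf a,\mathbf w)$, where $\mathbf a=(R_i)_{i\in J}$ and
$\mathbf w=x+\nabla_xR_\lambda$. On the smooth part of $\mathcal M$,
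\[
d\Bigl(R_\lambda+\tfrac12\sum_ix_i^2\Bigr)=\mathbf a\cdot d\lambda+\mathbf w\cdot dx.
\]
So the symplectic form $d\mathbf a\wedge d\lambda+d\mathbf w\wedge dx$ pulls back to
zero, and the image of $\mathcal M$ has dimension at most $j+n$. The fibre of this
image over a generic value $(a,w)$ of $(\mathbf a,\mathbf w)$ is therefore finite, as
claimed. Thus $(\lambda,x)$ is constant on each irreducible component of $Z$, and it
suffices to bound the number of these components.

Conditions \eqref{eqn:graph} define the graph $\Gamma$ of the rational map
\begin{equation}\label{eqn:Y}
x=Y(u,\lambda)=\bigl(I+D^2P_\lambda(Lu)\bigr)^{-1}
\bigl(w-\nabla P_\lambda(Lu)+D^2P_\lambda(Lu)\,Lu\bigr).
\end{equation}
It is irreducible of dimension $k+j$. Embed $\C^k\times\C^J\times\C^n$ in an affine
space by the monomials of multidegree at most $(d,1,2)$. The equations \eqref{eqn:rest}
become affine linear. By (B1), the number of components of $Z$ is at most the degree of
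the closure of $\Gamma$ in this embedding. That degree is the number of points of
$\Gamma$ on $k+j$ generic hypersurfaces of multidegree $(d,1,2)$. The $n$ equations in
\eqref{eqn:graph} have multidegree at most $(d,1,1)$. So by (B2) the degree is at most
the coefficient of $Z_1^kZ_2^jZ_3^n$ in
\[
(dZ_1+Z_2+Z_3)^n(dZ_1+Z_2+2Z_3)^{k+j},
\]
which is at most $D_j$.
\end{proof}

Now let $(a,w)$ be real and generic, and let
$V=\{x\in\R^n\mid P_i(x)=a_i,\ i\in J\}$. This is a closed submanifold. The critical
points of $\frac12|x-w|^2$ on $V$, with their Lagrange multipliers, are the real points
of $\Psi_J^{-1}(a,w)$. They are non-degenerate, because $D\Psi_J$ is the bordered
Hessian. By Morse theory, every closed ball $B$ centred at $w$ satisfies
\begin{equation}\label{eqn:level}
b(V\cap B)\le D_j.
\end{equation}

\subsection{General Case}\label{subsec:general}

\begin{proof}[Proof of Theorem \ref{the:upper}]
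Choose generic $e\in\R^s$, with all $e_i>0$, and generic $w\in\R^n$. For every $J$ and
$\sigma\in\{\pm1\}^J$, Proposition \ref{pro:count} applies to
$((\sigma_ie_i\eps)_{i\in J},w)$ when $\eps=1$, and hence for all but finitely many
$\eps$. Let $V_{J,\sigma}$ be the corresponding level set. Define $S_\eps$ by replacing,
in the formula for $S$, the atom $P_i\ge0$ by $P_i\ge-e_i\eps$, the atom $P_i\le0$ by
$P_i\le e_i\eps$, and $P_i=0$ by the conjunction of the two.

If $B$ is a large closed ball centred at $w$, then $S\cap B$ is homotopy equivalent to
$S$, by the conic structure at infinity. The compact sets $S_\eps\cap B$ form a
semi-algebraic family decreasing to $S\cap B$. So they are homotopy equivalent to it
for all small $\eps>0$ \cite[Lemma 16.17]{Book}. Fix such an $\eps$.

The two hypersurfaces $P_i=\pm e_i\eps$ cut a locally closed set $Y$ into two closed
pieces $Y^+,Y^-$ and three open ones. By \eqref{eqn:exact}, the sum of $b_c$ over these
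five pieces lies between
\[
b_c(Y)\qquad\text{and}\qquad b_c(Y)+2b_c(Y^+)+2b_c(Y^-).
\]
Cutting for $i=1,\ldots,s$ divides $B$ into $5^s$ cells, some of them empty, and
$S_\eps\cap B$ is a union of cells. Using both inequalities repeatedly, and then
\eqref{eqn:level}, we get
\[
b(S)\le\sum_{\text{cells }C}b_c(C)\le\sum_{J,\sigma}2^{|J|}\,b(V_{J,\sigma}\cap B)
\le\sum_{j=0}^m\binom sj4^jD_j.
\]
This is the first bound. The second follows from $(n+k+j)!/n!\le(3n)^{k+j}$,
$r!\ge(r/e)^r$ and $\sum_{j\le m}\binom sj\le(es/m)^m$.
\end{proof}

\section{Proof of Theorem \ref{the:main}}\label{sec:lower}

Near a generic point and modulo quadratic terms, a polynomial is close to a cubic
form. We put this form in a normal position, and show that a random quadratic
perturbation has exponentially many well-conditioned critical points. Many of them have
almost the same critical value, and these give independent homology classes. All
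implied constants in this section are absolute.

\subsection{Mathematical Preliminaries}

\subsubsection{Cubic Forms}
A symmetric trilinear form $T$ on $\R^k$ is \emph{non-singular} if $T(v,v,\cdot)\ne0$
for all $v\in\C^k\setminus\{0\}$.

\begin{lemma}\label{lem:bertini}
If $P$ and $x$ are real and $1\le k\le\codim\Sigma(P,x)$, then the restriction of
$D^3P(x)$ to a generic $k$-dimensional subspace of $\R^n$ is non-singular.
\end{lemma}

\begin{proof}
The complexification of a generic subspace meets $\Sigma(P,x)$ only at $0$. By
Bertini's theorem it is transversal to the rest of the hypersurface
$D^3P(x)(v,v,v)=0$. A non-zero singular vector of the restriction would contradict one
of these two facts.
\end{proof}

Let $T_u$ be the symmetric matrix $T(u,\cdot,\cdot)$, and let $T_1,\ldots,T_k$
correspond to the standard basis. We call $T$ \emph{balanced} if
$\tr(T_iT_j)=\delta_{ij}$ for all $i,j$. By the symmetry of $T$, this is equivalent to
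$\sum_iT_i^2=I$.

\begin{lemma}[cf.\ \cite{KN}]\label{lem:balanced}
The closure of the $GL_k(\R)$-orbit of a non-singular $T$ contains a balanced form.
\end{lemma}

\begin{proof}
The discriminant is $SL_k$-invariant, and it vanishes at $0$ but not at $T$. So the
closure of the $SL_k(\R)$-orbit has a non-zero element $T'$ of least Euclidean norm.
Differentiating the squared norm along $\exp(\theta A)$ gives
$\sum_{i,j}A_{ij}\tr(T'_iT'_j)=0$ for all symmetric $A$ of trace zero. Hence the matrix
$(\tr(T_i'T_j'))$ is a positive scalar, and we rescale.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $T$ be balanced and let $u$ be uniform on the unit sphere. Then $\tr T_u^2=1$, so
that $\|T_u\|\le1$, and
\[
\E\tr T_u^4\le\frac3k,\qquad\E|T_uu|^2\le\frac3k,\qquad\E\,T(u,u,u)^2\le\frac{15}{k^2}.
\]
\end{lemma}

\begin{proof}
The $T_i$ are orthonormal. This gives the first claim and, by Bessel's inequality,
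$\tau:=\sum_i(\tr T_i)^2\le\tr I^2=k$. The fourth and sixth moments of $u$ are those of
a standard Gaussian vector divided by $k(k+2)$ and $k(k+2)(k+4)$ respectively. By
Wick's formula the three Gaussian expectations are
\[
\sum_{i,j}\bigl(2\tr T_i^2T_j^2+\tr T_iT_jT_iT_j\bigr),\qquad2k+\tau,\qquad6k+9\tau.
\]
The first is at most $3k$, since $\tr T_iT_jT_iT_j\le\tr T_i^2T_j^2$ and
$\sum_iT_i^2=I$.
\end{proof}

\subsubsection{Random Determinants}
A \emph{GOE matrix} is a real symmetric matrix whose entries on and above the diagonal
are independent centred Gaussians, of variance $2$ on the diagonal and $1$ above it.
Its law is invariant under orthogonal conjugation.

\begin{lemma}\label{lem:det}
Let $A$ be a real symmetric $N\times N$ matrix, $W$ a GOE matrix, and $\mu$ an
independent standard Gaussian. Then $H=A+W+\mu I$ satisfies
\[
\E\Bigl[\,|\det H|\ \mathbf 1\{\|H^{-1}\|\le4N(N+1)\}\Bigr]
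\ \ge\ \tfrac12\,(N/e)^{N/2}\det(I+A^2/N)^{1/2}.
\]
\end{lemma}

\begin{proof}
The entries of $G=W+\mu I$ have covariance
$\E\,G_{ab}G_{cd}=\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}+\delta_{ab}\delta_{cd}$,
which is symmetric in all four indices. It follows, as in \cite{AT}, that every minor
of $G$ of positive size has mean zero. Indeed, in Wick's formula, exchanging the
columns of two paired rows changes the sign of a term and nothing else. Hence
$\E\det(A+zI+G)=\det(A+zI)$. Shifting $\mu$ by $z$ gives
\[
\det(A+zI)=\E\bigl[\det H\cdot e^{z\mu-z^2/2}\bigr]
\]
for real $z$, and then for complex $z$ by analyticity. Taking $z=i\sqrt N$ we obtain
\[
\E|\det H|\ge e^{-N/2}\det(NI+A^2)^{1/2}.
\]

Now fix $W$. The function $f(\mu)=\det(A+W+\mu I)\,e^{-\mu^2/2}$ is a combination of
the first $N+1$ orthonormal Hermite functions, each of which is bounded by $1$ in
absolute value \cite{Ind}. Hence $\sup|f|\le(N+1)\int|f|$. The set of $\mu$ for which
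$H$ has an eigenvalue of absolute value less than $1/(4N(N+1))$ has length at most
$1/(2(N+1))$. It therefore carries at most half of $\int|f|$.
\end{proof}

\subsection{The Case of a Balanced Cubic Form}
Let $k\ge2$ and let $T$ be balanced. We put $\alpha=12^{-1/2}$ and
$F(x)=\frac{\alpha k}6T(x,x,x)$. For a symmetric matrix $M$ and $y\in\R^k$ let
\begin{equation}\label{eqn:g}
g(x)=F(x)+\tfrac12\la Mx,x\ra+\la y,x\ra.
\end{equation}

\begin{proposition}\label{pro:critical}
There are $M$ and $y$, with $|y|\le1$, such that $g$ has at least
$e^{k/192-O(\sqrt k)}$ critical points $x$ with $|x|\le2$ and
$\|D^2g(x)^{-1}\|\le k^{16}$.
\end{proposition}

\begin{proof}
Take $M=W+\mu I$, where $W$ is a GOE matrix and $\mu$ is a centred Gaussian of
variance $4$. Take $y$ uniform in the unit ball, with density $p$. The three are
independent. Put
\[
A=D^2F(x)=\alpha kT_x,\qquad\gamma=\nabla F(x)=\tfrac12Ax,\qquad H=D^2g(x)=M+A.
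\]
Let $\Theta(H)=|\det H|$ if $\|H^{-1}\|\le k^{16}$, and $\Theta(H)=0$ otherwise. Let
$\mathcal N$ count the critical points with $\Theta(H)\ne0$ in the shell
$\Omega=\{1\le|x|\le1+1/k\}$. The area formula for the map $x\mapsto-Mx-\gamma$ gives
\[
\E\,\mathcal N=\int_\Omega\mathcal I(x)\,dx,\qquad
\mathcal I(x)=\E_M\bigl[\Theta(H)\,p(-Mx-\gamma)\bigr].
\]

\emph{A lower bound for $\mathcal I$.}
Fix $x=\rho u\in\Omega$ with $|u|=1$, and use an orthonormal basis whose first vector
is $u$. A prime denotes deletion of the first coordinate, or of the first row and
column. Let $N=k-1$. The first column $\xi$ of $W$ is independent of the GOE matrix
$W'$, and has density
\[
\varphi(\xi)=2^{-1/2}(2\pi)^{-k/2}\exp\bigl(-\xi_1^2/4-|\xi'|^2/2\bigr).
\]
We change variables from $\xi$ to $y=-\rho(\xi+\mu u)-\gamma$, and get
\[
\mathcal I(x)=\rho^{-k}\,\E_{y,\mu,W'}
\Bigl[\Theta(H)\,\varphi\bigl(-\mu u-(y+\gamma)/\rho\bigr)\Bigr].
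\]
Here $H'=A'+W'+\mu I$ does not depend on $y$. The first column of $H$ is
$h=Au-(y+\gamma)/\rho$, and $|h|\le2k$ by Lemma \ref{lem:moments}.

Suppose that $\|(H')^{-1}\|\le4k^2$. The Schur complement
$\varsigma=h_1-\la(H')^{-1}h',h'\ra$ equals $-y_1/\rho$ plus a function of $y'$. So for
each $y'$ the inequality $|\varsigma|\le1/(4k)$ confines $y_1$ to an interval of length
at most $1/k$. The volume of the unit ball of $\R^k$ is at least $2/k$ times that of
the unit ball of $\R^{k-1}$. Hence $|\varsigma|>1/(4k)$ with probability at least $1/2$
over $y$. In that event $|\det H|\ge|\det H'|/(4k)$, and block inversion gives
\[
\|H^{-1}\|\le4k^2+4k(1+64k^6)\le k^{16}.
\]

Next, since $(\mu+t)^2\le\frac32\mu^2+3t^2$, for all $|y|\le1$ we have
\[
\varphi\bigl(-\mu u-(y+\gamma)/\rho\bigr)\ge2^{-1/2}(2\pi)^{-k/2}
\exp\Bigl(-\tfrac38\mu^2-\tfrac34(1+|\gamma_1|)^2-\tfrac12(1+|\gamma|)^2\Bigr).
\]
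The density of $\mu$ multiplied by $e^{-3\mu^2/8}$ is half the standard Gaussian
density. We can therefore apply Lemma \ref{lem:det} to $H'$. As $\rho^{-k}\ge1/e$, this
yields
\begin{multline}\label{eqn:logI}
\log\mathcal I(x)\ge-\tfrac k2\log2\pi+\tfrac N2\log(N/e)-O(\log k)\\
+\tfrac12\log\det\bigl(I+(A')^2/N\bigr)-\tfrac34(1+|\gamma_1|)^2-\tfrac12(1+|\gamma|)^2.
\end{multline}

\emph{Averaging over the shell.}
By Jensen's inequality, $\log\E\,\mathcal N$ is at least $\log\vol\Omega$ plus the mean
of $\log\mathcal I$ over $\Omega$. The volume of $\Omega$ is at least that of the unit
ball, which is $(2\pi e/k)^{k/2}k^{-O(1)}$. So $\log\vol\Omega$ and the first line of
\eqref{eqn:logI} together contribute at least $-O(\log k)$.

For the second line we use $\log(1+t)\ge t-t^2/2$ for $t\ge0$, and
\[
\tr(A')^2\ge\tr A^2-2|Au|^2,\qquad\tr(A')^4\le\tr A^4.
\]
Since $\rho=1+O(1/k)$, Lemma \ref{lem:moments} gives the following bounds for means
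over $\Omega$:
\begin{gather*}
\operatorname{mean}\ \tfrac12\log\det\bigl(I+(A')^2/N\bigr)
\ge\tfrac12\alpha^2k-\tfrac34\alpha^4k-O(1),\\
\operatorname{mean}\,|\gamma|^2\le\tfrac34\alpha^2k+O(1),\qquad
\operatorname{mean}\,\gamma_1^2=O(1).
\end{gather*}
Altogether,
\[
\log\E\,\mathcal N\ge\bigl(\tfrac12\alpha^2-\tfrac34\alpha^4-\tfrac38\alpha^2\bigr)k
-O(\sqrt k)=\frac k{192}-O(\sqrt k).
\]
Some choice of $M$ and $y$ does at least as well as the expectation.
\end{proof}

\begin{definition}
Let $g$ be continuous on $\R^k$ and let $a<a'$. A \emph{saddle of $g$ between $a$ and
$a'$} is a pair of closed discs $D^-,D^+$ with a common centre, which span
complementary affine subspaces and satisfy
\[
g<a'\text{ on }D^-,\quad g<a\text{ on }\partial D^-,\quad
g>a\text{ on }D^+,\quad g>a'\text{ on }\partial D^+.
\]
A disc of dimension $0$ has empty boundary.
\end{definition}

A saddle of $g$ is also a saddle of every function which is close enough to $g$ on
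$D^-\cup D^+$.

\begin{proposition}\label{pro:saddles}
For some $a<a'$, the function $g$ of Proposition \ref{pro:critical} has at least
$e^{k/192-O(\sqrt k)}$ pairwise disjoint saddles between $a$ and $a'$.
\end{proposition}

\begin{proof}
Put $\theta=k^{-16}$ and $r=\theta/k$. Let $x$ be one of the critical points of
Proposition \ref{pro:critical}, with Hessian $H$. Then
\[
g(x+z)=g(x)+\tfrac12\la Hz,z\ra+F(z),\qquad
|F(z)|\le\tfrac k6|z|^3,\qquad|\nabla F(z)|\le\tfrac{\alpha k}2|z|^2.
\]
If $x+z$ is another critical point, then $\theta|z|\le\frac{\alpha k}2|z|^2$, so
$|z|>2r$. Let $D^-$ and $D^+$ be the discs of radius $r$ centred at $x$ in the
directions of the negative and the positive eigenspaces of $H$. Discs belonging to
different critical points are disjoint, and
\[
\pm\bigl(g(x+z)-g(x)\bigr)\ge\tfrac\theta3|z|^2\qquad\text{for }x+z\in D^\pm.
\]
Thus $(D^-,D^+)$ is a saddle between $a$ and $a'$ whenever $a<g(x)<a'=a+\theta r^2/3$.

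The identity $\la\nabla g(x),x\ra=0$ gives $g(x)=\frac12(\la y,x\ra-F(x))=O(k)$. So
$k^{O(1)}$ open intervals of length $\theta r^2/3$ cover all these critical values. We
take an interval which contains the values of the largest number of the points.
\end{proof}

\subsection{General Case}

\begin{proposition}\label{pro:lower}
If $k=\kappa(\cP)-s+1\ge2$, then $\beta(\cP)\ge e^{k/192-O(\sqrt k)}$.
\end{proposition}

\begin{proof}
Choose a real point $x_0$ and a real $\lambda$ with positive entries at which
$\kappa(\cP)$ is attained. Multiplying the $P_i$ by positive constants does not change
$\beta(\cP)$, so we may assume that $P_\lambda$ is the average of the $P_i$. By Lemmas
\ref{lem:bertini} and \ref{lem:balanced} there is a balanced $T$ with the following
property. In suitable affine coordinates $(x,z)\in\R^k\times\R^{n-k}$ centred at $x_0$,
the cubic part of $P_\lambda(x,0)$ is as close as we wish to the form $F$ attached to
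$T$. Take $M$, $y$, $a<a'$ and saddles $(D^-_\nu,D^+_\nu)$ as in Proposition
\ref{pro:saddles}.

Let $P_i^{\ge3}$ be $P_i$ with its terms of degree at most $2$ removed, and put
\[
h_i(x,z)=\delta^{-3}P_i^{\ge3}(\delta x,\delta z)+\tfrac12\la Mx,x\ra+\la y,x\ra+K|z|^2,
\qquad h_0=\frac1s\sum_{i=1}^sh_i.
\]
We fix the coordinates and a small $\delta>0$ so that all the $(D_\nu^-,D_\nu^+)$ are
saddles of $h_0(\cdot,0)$. Let $\widetilde D_\nu^+=D_\nu^+\times\{|z|\le\tau\}$. We
choose first $\tau>0$ small and then $K$ large, so that $h_0>a$ on
$\widetilde D^+_\nu$ and $h_0>a'$ on its relative boundary.

Since $n-k\ge s-1$, we can define $l_i(z)=z_i$ for $i<s$ and
$l_s=-(l_1+\cdots+l_{s-1})$. For $\Lambda>0$ let
\[
h=\max_{1\le i\le s}\,(h_i+\Lambda l_i).
\]
Up to an affine change of coordinates, each sublevel set of $h$ has the form
$\{P_1\le Q_1,\ldots,P_s\le Q_s\}$ with quadratic $Q_i$. Let $S=\{h\le a\}$ and
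$S'=\{h\le a'\}$. As $h\ge h_0$, for each $\nu$ we have an inclusion of pairs
\begin{equation}\label{eqn:pairs}
(S',S)\subset\bigl(\R^n\setminus\partial\widetilde D^+_\nu,\
\R^n\setminus\widetilde D^+_\nu\bigr).
\end{equation}
By the Thom isomorphism, the homology of the pair on the right is one-dimensional. It
is generated by any disc which meets $\widetilde D_\nu^+$ in a single point, interior
to both, and transversally.

Define $\zeta(x)\in\R^{n-k}$ by $\zeta_i(x)=(h_0(x,0)-h_i(x,0))/\Lambda$ for $i<s$, the
other coordinates being zero. Then $h_i(x,0)+\Lambda l_i(\zeta(x))=h_0(x,0)$ for all
$i\le s$. Hence, as $\Lambda\to\infty$, we have $\zeta\to0$ and
$h(x,\zeta(x))\to h_0(x,0)$, uniformly on compact sets. For large $\Lambda$ the graph
$\widetilde D_\nu^-$ of $\zeta$ over $D_\nu^-$ is therefore a relative cycle of
$(S',S)$. It meets $\widetilde D^+_\nu$ once and transversally, and it misses
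$\widetilde D^+_{\nu'}$ for $\nu'\ne\nu$.

By \eqref{eqn:pairs}, the classes of the $\widetilde D^-_\nu$ are linearly independent
in $H_*(S',S)$. The dimension of this space is at most $b(S)+b(S')\le2\beta(\cP)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
For the upper bound, apply Theorem \ref{the:upper} to the $P_i-Q_i$, with $k=\kappa$
and $m=s$. Each multinomial coefficient is at most
$2^{\kappa+s}\binom{n+\kappa+s}{\kappa+s}\le(6en/(\kappa+s))^{\kappa+s}$. Moreover
$\sum_j\binom sj8^j=9^s$, and $54e<150$.

For the lower bound, first consider the set defined by
\[
\eta P_i\le X_i^2-1\quad(1\le i<s),\qquad\eta P_s\le5n-|X|^2,
\]
with $\eta>0$ small. It contains the $2^{s-1}$ points whose first $s-1$ coordinates are
$\pm2$ and whose other coordinates are $0$. It misses the sphere $|x|^2=6n$, and inside
this sphere it misses the hyperplanes $x_i=0$, $i<s$. Hence $\beta(\cP)\ge2^{s-1}$.

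Together with Proposition \ref{pro:lower}, this shows that
$\beta(\cP)\ge c_1e^{(\kappa-s)/200}$ in all cases, for an absolute $c_1>0$. Therefore
\[
\beta(\cP)\ge\bigl(2^{s-1}\bigr)^{1/5}\bigl(c_1e^{(\kappa-s)/200}\bigr)^{4/5}
\ge c\,e^{(\kappa+s)/250}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
If the cubic rank is bounded on $\cF$, then $r$ exists by Theorem \ref{the:structure}.
The estimate in (1) follows from Example \ref{exa} and Theorem \ref{the:main}, and it
excludes (2). Otherwise, given $n$, take a member of cubic rank at least $n$. By Lemma
\ref{lem:bertini}, its restriction to a suitable $n$-dimensional affine subspace has
cubic rank $n$. Theorem \ref{the:main} applied to this restriction gives (2).
\end{proof}

\section{Algorithm for Computing the Euler-Poincar\'e Characteristic}\label{sec:algo}

\subsection{Algorithmic Preliminaries}
We use the following result \cite[Chapter 13]{Book}. Consider $\sigma$ polynomials of
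degree at most $D$ in $r$ variables over an ordered domain. With $(\sigma D)^{O(r)}$
operations one can compute a point in each semi-algebraically connected component of
each of their realizable sign conditions. The points are described by real univariate
representations of degree $D^{O(r)}$. Signs of polynomials at such points can be
determined, and values at two points compared, at a cost polynomial in the degrees and
in the size of the polynomials. Suppose that the coefficients are polynomials of degree
at most $D$ in a fixed number of infinitesimals. Then the degrees in the infinitesimals
stay bounded by $D^{O(r)}$, so the same estimates hold for operations in $\R$.

\subsection{The Algorithm}
We keep the notation of Section \ref{subsec:general}, but now $0<\eps\ll\delta\ll1$ are
infinitesimals, and $B$ has radius $1/\delta$.

\begin{algorithm}[Euler-Poincar\'e characteristic]\leavevmode

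\noindent\textsc{Input.} A family $\cP$, a $\cP$-closed formula defining $S$, and
integers $k,m$ as in Theorem \ref{the:algo}.

\noindent\textsc{Output.} The number $\chi(S)$, and whether $S$ is empty.

\noindent\textsc{Procedure.}
\begin{enumerate}
\item[Step 1.] Choose at random a real $n\times k$ matrix $L$, a point $w\in\R^n$ and
positive numbers $e_1,\ldots,e_s$.

\item[Step 2.] For each $J$ with $|J|\le m$ and each $\sigma\in\{\pm1\}^J$, put
$a=(\sigma_ie_i\eps)_{i\in J}$ and compute the rational map $Y$ of \eqref{eqn:Y}.
Regard the complex vector $u$ as $2k$ real variables, and $\lambda$ as $|J|$ real
variables. Compute a point in each component of the set defined by
\[
\Delta(u,\lambda)\ne0,\qquad Y(u,\lambda)\text{ is real and lies in }B,\qquad
\Psi_J(\lambda,Y(u,\lambda))=(a,w).
\]
List the distinct tuples $p=(J,\sigma,\lambda,x)$, with $x=Y(u,\lambda)$, so obtained.

\item[Step 3.] For each $p$ compute $\iota(p)=(-1)^{|J|}\sign\det D\Psi_J(\lambda,x)$.
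For each $I\subset J$ compute the truth value $\Phi(p,I)\in\{0,1\}$ of the formula
defining $S_\eps$ when, for $i\in I$, the value $P_i(x)=a_i$ is moved slightly in the
direction of the sign of $\lambda_i$, and the other values $P_i(x)$ are kept.

\item[Step 4.] Output
\begin{equation}\label{eqn:chi}
\chi(S)=\sum_p\iota(p)\sum_{I\subset J}(-1)^{|I|}\,\Phi(p,I).
\end{equation}
Report that $S$ is non-empty if and only if $\Phi(p,\emptyset)=1$ for some $p$.
\end{enumerate}
\end{algorithm}

\noindent\textsc{Proof of Correctness:}
Only finitely many signs are tested. We may therefore replace $\delta$, and then
$\eps$, by sufficiently small positive real numbers. Then $S$ is homotopy equivalent to
$S_\eps\cap B$.

By Proposition \ref{pro:count} the fibre $\Psi_J^{-1}(a,w)$ is finite, and each of its
points has the form $(\lambda,Y(u,\lambda))$. So Step 2 lists exactly the critical
points in $B$ of $f=\frac12|x-w|^2$ on the manifolds $V_{J,\sigma}$. Such a point lies
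on no hypersurface $P_i=\pm e_i\eps$ with $i\notin J$. Otherwise it would be critical
for $J\cup\{i\}$ with $\lambda_i=0$, contrary to Proposition \ref{pro:count}. The
bordered Hessian $D\Psi_J$ has $|J|$ more negative eigenvalues than the Hessian of $f$
on $V_{J,\sigma}$, so $\iota(p)=(-1)^{\operatorname{index}(p)}$. Since
$df=-\sum_i\lambda_i\,dP_i$ at $x$, the side of $P_i=a_i$ used in Step 3 is the one on
which $f$ decreases.

We prove \eqref{eqn:chi} for an arbitrary union of cells in $B$, with the Euler
characteristic with compact supports on the left. Both sides are linear in the
indicator function. So it is enough to treat the sets $B\cap C_1\cap\cdots\cap C_s$,
where $C_i$ is $\R^n$, $\{P_i\le\pm e_i\eps\}$ or $\{P_i\ge\pm e_i\eps\}$. Then
$C=\bigcap_iC_i$ is a manifold with corners, and the inner sum in \eqref{eqn:chi} is a
product over $i$. It equals $1$ if $x\in C$ and, for each $i\in J$, the set $C_i$ is
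the side of $P_i=a_i$ on which $f$ increases. Otherwise it equals $0$.

By Morse theory on manifolds with corners \cite{GM}, the sublevel set of $f$ in $C$
gains a cell of dimension $\operatorname{index}(p)$ at each critical point of the first
kind. Its homotopy type does not change at the others. This proves \eqref{eqn:chi}.
Finally, if $S_\eps\cap B$ is non-empty, then a point of it nearest to $w$ is one of
the listed critical points. \qed

\medskip
\noindent\textsc{Complexity Analysis:}
There are at most $(2s+1)^m$ pairs $(J,\sigma)$. For each of them, Step 2 deals with
$O(n)$ polynomials of degree $(dn)^{O(1)}$ in at most $2k+m$ variables and two
infinitesimals. These are obtained by substitutions and determinants of size $O(n)$,
with $\mathcal L\,(dn)^{O(k+m)}$ operations. Sampling produces $(dn)^{O(k+m)}$ points.
At each of them Step 3 determines $O(s)$ signs and evaluates the formula at most $2^m$
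times. The total is $\mathcal L\,(sdn)^{O(k+m)}$. This proves Theorem \ref{the:algo}.
\qed

\subsection{The Case of Unbounded Cubic Rank}

\begin{proof}[Proof of Proposition \ref{pro:hard}]
Given a graph with clique number $\omega$, let $G$ be the sum of $y_iy_jy_{ij}$ over
its edges $ij$. This cubic form has one variable for each vertex and each edge, say $N$
in all. Nesterov \cite{Nes} showed that its minimum on the unit ball is
$-\sqrt{\frac2{27}(1-1/\omega)}$. Deciding on which side of a given threshold this
minimum lies is therefore NP-hard, even with a gap of $N^{-O(1)}$.

Compute $P\in\cF$ of cubic rank $\kappa\ge\binom{N+1}2$, and let $T=D^3P(x_0)$ for a
generic $x_0$. We claim that for generic $v_1,\ldots,v_N$ the linear forms
$T(v_i,v_j,\cdot)$, $i\le j$, are independent. Fix a non-zero complex symmetric matrix
$A$. After a linear change of the $v_i$, the relation
$\sum_{i,j}A_{ij}T(v_i,v_j,\cdot)=0$ reads $\sum_{i\le r}T(v_i,v_i,\cdot)=0$. Let $E$
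be a $\kappa$-dimensional subspace which meets $\Sigma(P,x_0)$ only at $0$. The cone of
solutions meets $\{v_1\in E,\ v_2=\cdots=v_N=0\}$ only at $0$, so it has codimension at
least $\kappa$. As $A$ ranges over a projective space of dimension less than $\kappa$,
the claim follows.

Independence is the non-vanishing of a minor of polynomial degree. So random integer
vectors $x_0,v_i$ of polynomial bit size have this property with high probability. Put
$Vy=\sum_iy_iv_i$. Every quadratic form in $y$ equals $T(Vy,Vy,z)$ for some $z$. By
linear algebra we find a rational linear map $Z$ with $\frac12T(Vy,Vy,Zy)=G(y)$. Let
\[
\phi_1(y)=x_0+\eta^2(Vy+\eta Zy),\qquad\phi_2(y)=x_0-\eta^2Vy,
\]
and let $Q_0$ be the part of $P\circ\phi_1+P\circ\phi_2$ of degree at most $2$. By
Taylor's formula,
\[
\eta^{-7}\bigl(P\circ\phi_1+P\circ\phi_2-Q_0\bigr)=G+O(\eta)
\]
on the unit ball, with an implied constant of polynomial bit size. For
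$\eta=2^{-N^{O(1)}}$ the error is much smaller than the gap. Hence problem
\eqref{eqn:problem} with $Q=Q_0+\eta^7\theta$, for a suitable rational threshold
$\theta$, decides whether the graph has a clique of a given size.
\end{proof}

\end{document}
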